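# The total variation distance of hidden Markov models: inapproximability, exponential convergence and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** One can decide in polynomial time whether the total variation distance $d$ of two labelled Markov chains is $0$, and Chen and Kiefer showed the same for $d=1$. We prove that it is nevertheless NP-hard to distinguish $d\le 2^{-k}$ from $d\ge 1-2^{-k}$. We also prove that every finite hidden Markov model forgets its prior exponentially fast in its predictions, with no positivity, mixing or observability assumption. This gives the first complexity bound, PSPACE, for approximating $d$ on infinite words. It also gives exponential convergence of the block estimates of the entropy rate for all finite models. For a bounded number of states we approximate $d$ in polynomial time, and we compute the entropy rate in time polynomial in the number of digits. Finally, we answer Chen and Kiefer's two questions about exact values: deciding $d\ge\tau$ is undecidable, and $d$ can be transcendental.

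## 1. Introduction

### 1.1 Definitions

A *labelled Markov chain*, or hidden Markov model, has a set $Q$ of $n$ states, a finite alphabet $\Sigma$, and nonnegative matrices $M(a)$, $a\in\Sigma$, whose sum is stochastic. From $X_{t-1}=q$ it emits $Y_t=a$ and moves to $X_t=q'$ with probability $M(a)_{qq'}$. Put $M(a_1\cdots a_t)=M(a_1)\cdots M(a_t)$. For vectors and matrices, $|\cdot|$ is the sum of the absolute values of the entries.

A row vector $z\in\mathbb R^Q$ defines a signed measure $P_z$ on $\Sigma^\omega$ by $P_z(w\Sigma^\omega)=zM(w)\mathbf 1$. Let $V_\omega(z)$ be the total mass of $|P_z|$, and let
$$V_t(z)=\sum_{w\in\Sigma^t}|zM(w)\mathbf 1|.$$
For initial distributions $\pi_1,\pi_2$, define
$$d=d(\pi_1,\pi_2)=\tfrac12V_\omega(\pi_1-\pi_2),\qquad d_t=\tfrac12V_t(\pi_1-\pi_2).$$
The sequence $d_t$ increases to $d$. We write $P_i(w)=\pi_iM(w)\mathbf 1$, and $\pi_i^w=\pi_iM(w)/P_i(w)$ for the posterior on the current state.

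A chain is *terminating* if it almost surely reaches a sink that forever emits an end letter, which no other state emits. This is the finite-word model of [2]. The *width* of an instance is the largest support size of $(\pi_1+\pi_2)M(w)$ over all words $w$. It is at most $n$. It is at most $2$ for two deterministic chains of any size, each started in a single state.

In algorithmic statements, probabilities are rationals in binary and $L$ is the input length. Errors are additive unless stated otherwise.

### 1.2 Previous results

**Approximation.** Chen and Kiefer [1] gave an algorithm that approximates $d$, with no bound on its running time. Kiefer [2] showed that approximation with $\varepsilon$ in binary is #P-hard, improving [3, 4], and that it is in PSPACE for terminating chains. These hardness results need exponentially small $\varepsilon$.

For polynomially long outputs, the results for larger $\varepsilon$ are positive. Sampling gives additive error $\varepsilon$ in time polynomial in $1/\varepsilon$ [2]. There are deterministic relative-error schemes for Markov chains [6] and for mixtures of boundedly many Markov chains [7]. Bhattacharyya, Cormode, Fu and Meel [8] gave a randomized relative-error scheme that covers hidden Markov models of a given polynomial length.

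**Forgetting.** Blackwell and Dubins [9] proved that predictions from different priors merge, given absolute continuity. Sharan et al. [10] proved a polynomial rate, which is optimal among bounds uniform over models. Exponential convergence of the entropy-rate estimates was proved by Birch [11] under positivity and by Travers [12] under path-mergeability. Travers notes that the general case was not covered. Golowich, Moitra and Rohatgi [13] proved exponential filter stability under an observability assumption.

**Exact values.** Chen and Kiefer asked whether "$d\ge\tau$" is decidable and whether $d$ is always algebraic. Kiefer [2] proved that "$d>\tau$" is undecidable. He left the original question open, as does [5, Remark 4.8].

### 1.3 New results

**Theorem 1 (inapproximability).** *Given a chain, two initial states and $k$ in unary, it is NP-hard to distinguish $d\le2^{-k}$ from $d\ge1-2^{-k}$. This holds for terminating chains with three letters and all probabilities in $\{0,\frac12,1\}$. For general rational chains, approximating $d$ within $1/5$ is W[1]-hard when parameterized by the width.*

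So the approximation schemes for polynomially long outputs cannot be extended to chains with cycles unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

For $m\ge1$, let $\kappa_m$ be the least $\kappa\in[1,\infty]$ such that
$$V_\omega(z)\le\kappa V_m(z)\qquad\text{whenever } z\mathbf 1=0 .$$
For a stationary chain, let $h_t=H(Y_{t+1}\mid Y_1,\dots,Y_t)$ in nats, and let $h=\lim h_t$ be the entropy rate.

**Theorem 2 (exponential forgetting).** *Every chain has $\kappa_n<\infty$, and rational chains have $\kappa_n\le2^{\mathrm{poly}(L)}$. For any $m$ with $\kappa_m<\infty$, put $T=m\lceil2^{22}\kappa_m^2\rceil$ and $\delta_t=2^{-\lfloor t/T\rfloor}$. Then for all $\pi_1,\pi_2$ and $t$:*

- *(a) $\sum_{w\in\Sigma^t}\min(P_1(w),P_2(w))\;d(\pi_1^w,\pi_2^w)\le2\delta_t$.*
- *(b) $d-d_t\le2\delta_t$.*
- *(c) $h_t-h\le2n\sqrt{\delta_t}$ for every stationary initial distribution.*

*The exponent $2$ of $\kappa_m$ cannot be lowered.*

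The same proof improves the filter stability bound of [13] (Corollary 7).

**Theorem 3 (algorithms).**

- *(a) For arbitrary chains and $\varepsilon$ in binary, $d$ can be approximated within $\varepsilon$ in polynomial space.*
- *(b) For every fixed width, $d$ can be approximated within $\varepsilon$ in deterministic time $\mathrm{poly}(L,1/\varepsilon)$.*
- *(c) For every fixed $n$, the entropy rate of a given stationary chain can be approximated within $\varepsilon$ in deterministic time $\mathrm{poly}(L,\log(1/\varepsilon))$.*

**Theorem 4 (exact values).**

- *(a) The problem "$d\ge\tau$" is undecidable, in fact $\Pi_1$-complete, for terminating chains with 18 states.*
- *(b) Approximating $d$ with $\varepsilon$ in binary is #P-hard under Turing reductions for chains with 6 states.*
- *(c) There is a rational chain with 4 states and $d=\frac3{16}+\frac14\ln2$.*

In summary:

| Task | Bounded width | General |
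|---|---|---|
| Decide $d\ge\tau$ | undecidable | undecidable |
| Approximate, $\varepsilon$ in binary | #P-hard, in PSPACE | #P-hard [2], in PSPACE |
| Approximate, $\varepsilon$ constant or $1/\varepsilon$ in unary | polynomial time | NP-hard, in PSPACE |

## 2. Proof of Theorem 1

A faint signal is hidden by much stronger noise, and the noise is absent exactly when a random string is an NP witness. We repeat this experiment often enough to see an unmasked signal, but too rarely to detect a masked one. Amplification by repetition is familiar from [15]. Here a cycle provides exponentially many repetitions.

We reduce from the problem of deciding whether a graph $(V,E)$ has a clique of size $s\ge2$. It is NP-hard, and W[1]-hard in $s$ [19]. Add isolated vertices so that $|V|=2^v$. List all pairs $(i,j)$ with $1\le i<j\le s$, repeating some so that the length $c$ of the list is a power of two and $c<s^2$.

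For $x\in V^s$, let $u(x)$ be the fraction of list entries $(i,j)$ with $x_ix_j\notin E$. Then $u(x)=0$ if $x$ lists an $s$-clique, and $u(x)\ge1/c$ otherwise. Put
$$r=2k+vs+\log_2(2c),\qquad \sigma=4^{-r},\qquad \alpha=8^{-r}.$$
For $\theta\in\{0,\sigma\}$, the chain $\mathcal M_\theta$ repeats the following round.

1. Secretly choose a uniformly random list entry $(i,j)$.
2. Emit independent uniform vertices $x_1,\dots,x_s$.
3. Emit a bit, which is $1$ with probability $\theta$ if $x_ix_j\in E$ and with probability $\theta+\frac12$ otherwise.
4. With probability $\alpha$ emit "stop" and enter the sink. Otherwise emit "again".

The state stores only the position in the round, the list entry, and either $x_i$ or the outcome of the edge test. So the chains have polynomial size, and their union has width at most $2c$. We compare their start states.

In one round, $x$ is uniform, and given $x$ the bit is $1$ with probability $\theta+u(x)/2$. Call this law $R_\theta$. The number of rounds is geometric with mean $1/\alpha$ and is independent of their contents.

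*Suppose there is no clique.* Then $p=u(x)/2\in[\frac1{2c},\frac12]$ for every $x$, so
$$\mathrm{KL}(R_\sigma\|R_0)\le\chi^2(R_\sigma\|R_0)=\mathbb E_x\frac{\sigma^2}{p(1-p)}\le4c\sigma^2 .$$
The divergence between the complete outputs is therefore at most $4c\sigma^2/\alpha=4c\,2^{-r}$. Pinsker's inequality gives $d\le\sqrt{2c\,2^{-r}}\le2^{-k}$.

*Suppose $x^*$ lists a clique.* Consider the event that some round emits $(x^*,1)$. It has probability $0$ under $\mathcal M_0$. Under $\mathcal M_\sigma$, each round emits $(x^*,1)$ with probability $\beta=\sigma2^{-vs}$. The probability $f$ that no round does so satisfies
$$f=(1-\beta)\bigl(\alpha+(1-\alpha)f\bigr)\le\alpha+(1-\beta)f .$$
Hence $1-d\le f\le\alpha/\beta=2^{vs-r}\le2^{-k}$.

This proves NP-hardness. Taking $k=2$ proves W[1]-hardness.

It remains to restrict the letters and probabilities. All probabilities above are multiples of $2^{-b}$ for some polynomially bounded $b$. At each non-sink state, partition $[0,1)$ into intervals whose lengths are the outgoing probabilities. Select an interval by tossing $b$ fair coins, emitting $0$ at each toss. Then emit a fixed-length binary code of the selected letter.

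A coin prefix needs to be stored only while its dyadic interval has a partition point in its interior. After that, the selected transition and the number of tosses suffice. So polynomially many states are enough. The new output is an injective recoding of the old one, and $d$ is unchanged. ∎

## 3. Exponential forgetting

### 3.1 A martingale lemma

Suppose that the next step of a martingale always accounts for a fixed fraction of its remaining movement, in conditional $L^1$ norm. We show that the martingale then converges exponentially fast.

**Lemma 5.** *Let $(f_k)$ be a $[0,1]$-valued martingale for a filtration of finite $\sigma$-fields $\mathcal F_k$. Let $f_\infty$ be its limit and put $a_k=\mathbb E[\,|f_\infty-f_k|\mid\mathcal F_k]$. Suppose $\kappa\ge1$ and*
$$a_k\le\kappa\,\mathbb E[\,|f_{k+1}-f_k|\mid\mathcal F_k]\qquad\text{for all }k.$$
*Then $\mathbb Ea_k\le2^{-\lfloor k/K\rfloor}$, where $K=\lceil2^{22}\kappa^2\rceil$.*

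*Proof.* First suppose $\mathcal F_0$ is trivial, and write $a=a_0$. We construct a stopping time $\tau\le K$ with
$$\mathbb E\sqrt{a_\tau}\le\tfrac12\sqrt a.\tag{1}$$
If $a=0$, take $\tau=0$. Otherwise put $g_k=(f_k-f_0)/a$, so that $\mathbb E|g_\infty|=1$. Let $\tau$ be the first $k$ with $a_k\le a/16$, or $|g_k|\ge64$, or $k=K$. Optional stopping gives
$$\mathbb E|g_\tau|\le1,\qquad \mathbb Ea_\tau=\mathbb E|f_\infty-f_\tau|\le2a.\tag{2}$$

Let $\psi_c(u)=u^2$ for $|u|\le c$, and $\psi_c(u)=2c|u|-c^2$ otherwise. For $|g|\le64$ and all real $u$,
$$\psi_{128}(g+u)-\psi_{128}(g)-\psi_{128}'(g)\,u\ \ge\ \psi_{64}(u).$$
Indeed, both sides and their first derivatives vanish at $u=0$, and the second derivative of the left side dominates that of the right side.

On $\{k<\tau\}$ we have $|g_k|<64$. On this event the increment $g_{k+1}-g_k$ has conditional mean zero and conditional absolute mean at least $1/(16\kappa)$. By Jensen's inequality,
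$$\mathbb E[\psi_{128}(g_{k+1})-\psi_{128}(g_k)\mid\mathcal F_k]\ge\frac1{256\kappa^2}\qquad\text{on }\{k<\tau\}.$$
Summing over $k$ gives
$$\frac{\mathbb E\tau}{256\kappa^2}\le\mathbb E\psi_{128}(g_\tau)\le256\,\mathbb E|g_\tau|\le256 .$$
Thus $\Pr[\tau=K]\le1/64$. By (2), also $\Pr[|g_\tau|\ge64]\le1/64$. Hence $\Pr[a_\tau>a/16]\le1/32$. Cauchy–Schwarz and (2) now give
$$\mathbb E\sqrt{a_\tau}\le\sqrt{a/16}+\sqrt{2a/32}=\tfrac12\sqrt a,$$
which is (1).

For a general filtration, set $\tau_0=0$ and obtain $\tau_{j+1}$ by applying (1) conditionally on each atom of $\mathcal F_{\tau_j}$. Then $\tau_j\le jK$ and $\mathbb E\sqrt{a_{\tau_j}}\le2^{-j}\,\mathbb E\sqrt{a_0}$. The mean absolute deviation of a $[0,1]$-valued variable is at most $\frac12$, so $a_k\le\frac12$ always. Therefore $\mathbb Ea_{\tau_j}\le2^{-j-1}$.

For $k\ge jK$ we have $f_k-f_{\tau_j}=\mathbb E[f_\infty-f_{\tau_j}\mid\mathcal F_k]$. Hence $\mathbb Ea_k\le2\,\mathbb Ea_{\tau_j}\le2^{-j}$. ∎

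### 3.2 Every chain satisfies the hypothesis

**Lemma 6.** *Every chain has $\kappa_n<\infty$. If $D$ is a common denominator of the transition probabilities, then $\kappa_n\le n\cdot n!\,D^{n^2}$.*

*Proof.* Let $W_i$ be the span of the vectors $M(w)\mathbf 1$ with $w$ of length at most $i$. Since $W_{i+1}=W_0+\sum_aM(a)W_i$, these spaces stabilize at $W=W_{n-1}$. Choose a basis $v_j=M(w_j)\mathbf 1$, $1\le j\le r$, with each $w_j$ shorter than $n$. Choose an invertible $r\times r$ submatrix $B$ of $(v_1\cdots v_r)$.

For measurable $F:\Sigma^\omega\to[-1,1]$, let $u_q=\mathbb E[F(Y)\mid X_0=q]$. Then $zu=\int F\,dP_z$. Every $z$ that annihilates $W$ has $P_z=0$, so $u\in W$. Write $u=\sum_jc_jv_j$. All entries of $u$ and $v_j$ lie in $[-1,1]$, so Cramer's rule gives $|c_j|\le r!/|\det B|$. Also $|zv_j|\le V_n(z)$. Taking the supremum over $F$ gives
$$V_\omega(z)\le\frac{r\cdot r!}{|\det B|}\,V_n(z).$$
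In the rational case $|\det B|\ge D^{-n^2}$. ∎

### 3.3 Proof of Theorem 2

Fix an initial distribution $\pi$ and a function $\xi:Q\to[0,1]$. Let $f_t=\mathbb E[\xi(X_0)\mid Y_1,\dots,Y_t]$. We claim that
$$\mathbb E|f_\infty-f_t|\le\delta_t.\tag{3}$$

For a word $w$ of length $t$ and positive probability, put $z_w=(\pi\circ\xi-f_t(w)\pi)M(w)$, where $\circ$ is the entrywise product. For every event $A\subseteq\Sigma^\omega$,
$$P_{z_w}(A)=\mathbb E[(\xi(X_0)-f_t)\,1_{Y\in wA}]=\mathbb E[(f_\infty-f_t)\,1_{Y\in wA}].$$
Write $\mathbb E[\,\cdot\,;w]$ for expectation restricted to outputs that start with $w$. It follows that
$$z_w\mathbf 1=0,\qquad V_\omega(z_w)=\mathbb E[|f_\infty-f_t|;w],\qquad V_m(z_w)=\mathbb E[|f_{t+m}-f_t|;w].$$
So for each $0\le i<m$, the martingale $(f_{i+km})_{k\ge0}$ satisfies Lemma 5 with $\kappa=\kappa_m$. This proves (3).

*(a) and (b).* Take $\pi=(\pi_1+\pi_2)/2$ and choose $\xi$ with $\pi\circ\xi=\pi_1/2$. Write $p=P_1(w)$ and $q=P_2(w)$. Then $f_t(w)=p/(p+q)$ and
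$$z_w=\frac{pq}{2(p+q)}\,(\pi_1^w-\pi_2^w),\tag{4}$$
read as zero if $pq=0$. Hence $V_\omega(z_w)\ge\frac12\min(p,q)\,d(\pi_1^w,\pi_2^w)$. Summing over $w$ and using (3) gives (a).

Since $f_\infty=dP_{\pi_1}/d(P_{\pi_1}+P_{\pi_2})$, we have $d=\mathbb E|2f_\infty-1|$ and $d_t=\mathbb E|2f_t-1|$. So (3) gives (b).

*(c).* In the two-sided stationary process, the outputs up to time $0$ are independent of the later outputs given $X_0$. This gives Birch's bound $h\ge H(Y_{t+1}\mid X_0,Y_1,\dots,Y_t)$. Therefore
$$h_t-h\le I(X_0;Y_{t+1}\mid Y_1,\dots,Y_t)\le H(X_0\mid Y_1,\dots,Y_t)-H(X_0\mid Y_1,Y_2,\dots).$$
The right side equals $\sum_q\mathbb E[e(f^q_t)-e(f^q_\infty)]$, where $e(u)=-u\ln u$ and $f^q$ is the martingale for $\xi=1_{\{q\}}$. Since $|e'(u)|\le u^{-1/2}$ on $(0,1]$, we have $|e(u)-e(u')|\le2\sqrt{|u-u'|}$. Now (3) and Jensen's inequality give (c).

*Optimality.* Take two absorbing states that emit independent bits with means $(1\pm\gamma)/2$. Then $\kappa_1=1/\gamma$ and $d=1$. By Cauchy–Schwarz,
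$$d-d_t=\sum_w\min(p,q)\ge\tfrac12\Bigl(\sum_w\sqrt{pq}\Bigr)^2=\tfrac12(1-\gamma^2)^t .$$
So (b) forces $T=\Omega(\kappa_1^2)$. ∎

### 3.4 Controlled processes

Consider a finite partially observable Markov decision process. At step $k$, an observation $Y_k$ is drawn from row $X_k$ of a stochastic matrix $O_k$. A policy then chooses an action from the history, and the law of $X_{k+1}$ is determined by $k$, $X_k$ and the action. For $0<\gamma\le 1$, the process is *$\gamma$-observable* if $|zO_k|\ge\gamma|z|$ whenever $z\mathbf 1=0$.

**Corollary 7.** *In a $\gamma$-observable process, let $b\le Cb'$ be two priors on $X_1$. Let $b_t,b'_t$ be the corresponding posteriors on $X_t$ after $t$ observations. For every policy,*
$$\mathbb E_b|b_t-b'_t|\le2(C+1)\,2^{-\lfloor t/K\rfloor},\qquad K=\lceil2^{22}\gamma^{-2}\rceil .$$

So $O(\gamma^{-2}\log(C/\varepsilon))$ steps give error $\varepsilon$. The bound of [13], as stated in [14, Theorem 6.2], is larger by a factor $\min\{\gamma^{-2},\log((\log C)/\varepsilon)\}$.

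*Proof.* Fix the policy's random choices. Use the prior $(b+b')/2$ and $\xi=b/(b+b')$. Let $\mathcal F_k=\sigma(Y_1,\dots,Y_k)$ for $k\le t$, and $\mathcal F_k=\sigma(Y_1,\dots,Y_t,X_t)$ for $k>t$. Put $f_k=\mathbb E[\xi(X_1)\mid\mathcal F_k]$.

For a history $w$ of length $k<t$, let $z(q)=\mathbb E[\xi(X_1)-f_k;\,w,\,X_{k+1}=q]$. Then $z\mathbf 1=0$. Given $w$ and $X_{k+1}$, the future is independent of $X_1$, so
$$\mathbb E[|f_\infty-f_k|;w]\le|z|\le\gamma^{-1}|zO_{k+1}|=\gamma^{-1}\,\mathbb E[|f_{k+1}-f_k|;w].$$
For $k\ge t$ we have $f_{k+1}=f_\infty$. So Lemma 5 applies with $\kappa=1/\gamma$.

As in (4), $\mathbb E|f_\infty-f_t|=\sum_w\frac{pq}{2(p+q)}|b_t-b'_t|$, where $p,q$ are the probabilities of the length-$t$ history $w$ under $b,b'$. Finally, $p\le Cq$ gives $pq/(p+q)\ge p/(C+1)$. ∎

## 4. Proof of Theorem 3

Assume $\varepsilon\le1$. By Theorem 2 and Lemma 6, we can compute $\ell=\mathrm{poly}(L,\log(1/\varepsilon))$ such that $t_0=2^\ell$ satisfies $d-d_{t_0}\le\varepsilon/4$. In part (c) we instead require $h_{t_0}-h\le\varepsilon/4$.

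### 4.1 Polynomial space

Before each step, stop the chain with probability $\alpha=\varepsilon/(4t_0)$. The resulting terminating chain has polynomial size. Its distance is $d'=\sum_t\alpha(1-\alpha)^td_t$, so
$$0\le d-d'\le\alpha t_0+(d-d_{t_0})\le\varepsilon/2 .$$
Kiefer [2, Section 4.3] proves that the distance of a terminating chain can be approximated in polynomial space within any error given in binary. Applying this with error $\varepsilon/2$ proves (a).

### 4.2 Reaching an exponential horizon

Even with two states, the horizon may need to be exponential in $L$. We reach it by repeated squaring. Each squaring multiplies the error made so far, so the intermediate results must be compressed with exponentially small error. We do this by matching moments within small cells, as in the recombination method of Litterer and Lyons [16]. The cells are multiplicative, which makes the error uniform over all pasts and futures.

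A *list* is a finite family $\mathcal A=(A_i)$ of nonnegative $n\times n$ matrices with substochastic sum. The product of two lists is $\mathcal A\mathcal B=(A_iB_j)_{i,j}$. Let $\mathcal M=(M(a))_{a\in\Sigma}$.

Let $\rho\le\frac12$ be a power of two and let $C\ge1$. Call $\varphi:[0,\infty)^2\to\mathbb R$ *$(\rho,C)$-regular* if:

1. $\varphi$ is positively homogeneous of degree one and $C$-Lipschitz for the $\ell_1$ norm.
2. For all $p,q\ge0$, the map $(\alpha,\beta)\mapsto\varphi(p(1+\alpha),q(1+\beta))$ extends holomorphically to a neighbourhood of the polydisc $|\alpha|,|\beta|\le\rho$. On the polydisc its modulus is at most $C(p+q)$.

A *context* $c=(x,y,x',y')$ consists of nonnegative rows $x,x'$ and nonnegative columns $y,y'$. Define
$$\|c\|=(|x|+|x'|)(|y|+|y'|),\qquad \varphi_c(A)=\varphi(xAy,\,x'Ay'),\qquad \varphi_c(\mathcal A)=\sum_i\varphi_c(A_i),$$
$$\Delta(\mathcal A,\mathcal B)=\sup_{\|c\|>0}\frac{|\varphi_c(\mathcal A)-\varphi_c(\mathcal B)|}{\|c\|}.$$
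By condition 1, $|\varphi_c(A)-\varphi_c(B)|\le C\|c\|\,|A-B|$.

Lists satisfy $\sum_i|xA_i|\le|x|$ and $\sum_j|B_jy|\le n|y|$. Absorbing one factor into the context therefore gives
$$\Delta(\mathcal A\mathcal A,\mathcal B\mathcal B)\le\Delta(\mathcal A\mathcal A,\mathcal A\mathcal B)+\Delta(\mathcal A\mathcal B,\mathcal B\mathcal B)\le(n+1)\,\Delta(\mathcal A,\mathcal B).\tag{5}$$

**Lemma 8 (compression).** *Let $\varphi$ be $(\rho,C)$-regular and let $b\ge1$ be an integer. Let $\mathcal A$ be a rational list whose matrices each have at most $s$ nonzero entries. There is $S=(nb/\rho)^{O(s)}$ such that, in time polynomial in $S$ and the size of $\mathcal A$, one can compute a list $\mathcal B$ of at most $S$ matrices with*
$$\Delta(\mathcal A,\mathcal B)\le4Cn^32^{-b}.$$
*The entries in $\mathcal B$ are dyadic with $O(b+\log S)$ bits. The support of each matrix of $\mathcal B$ is contained in that of a matrix of $\mathcal A$.*

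*Proof.* **Round the matrices.** Discard zero matrices and write $A_i=\lambda_iN_i$ with $|N_i|=1$. Then $\sum_i\lambda_i\le n$. Round the entries of each $N_i$ down to multiples of $2^{-b}$. This costs at most $Cn^32^{-b}$ in $\Delta$.

**Form cells.** Obtain $N^\circ$ from $N$ by keeping only the leading $\log_2(4/\rho)$ binary digits of each nonzero entry. Then $N^\circ\le N\le(1+\rho/2)N^\circ$ entrywise. A cell consists of all $N_i$ with the same $N_i^\circ$. A nonzero entry of $N^\circ$ has $O(b/\rho)$ possible values, so there are $(nb/\rho)^{O(s)}$ cells. The matrices in a cell have a common support.

**Match moments.** In each cell, replace the weights $\lambda_i$ by weights $\lambda_i'\ge0$ satisfying
$$\sum_i\lambda'_iP(N_i)=\sum_i\lambda_iP(N_i)$$
for every monomial $P$ of degree at most $b$ in the entries of the common support. This is a feasible system of at most $(b+1)^s$ linear equations. Linear programming finds a basic solution, which has at most $(b+1)^s$ nonzero weights. The equations of degrees zero and one preserve $\sum\lambda_i$ and $\sum\lambda_iN_i$, so we still have a list.

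To bound the error of this step, fix a context and a cell. Put $p=xN^\circ y$ and $q=x'N^\circ y'$, so $p+q\le\|c\|$. For $N$ in the cell,
$$xNy=p(1+\alpha),\qquad x'Ny'=q(1+\beta),$$
where $\alpha,\beta\in[0,\rho/2]$ are affine functions of $N$. We take $\alpha=0$ if $p=0$, and $\beta=0$ if $q=0$.

The function $\zeta\mapsto\varphi(p(1+\zeta\alpha),q(1+\zeta\beta))$ is holomorphic and bounded by $C\|c\|$ for $|\zeta|\le2$. By Cauchy's estimates, its Taylor polynomial of degree $b$ has error at most $C\|c\|2^{-b}$ at $\zeta=1$. The value of this Taylor polynomial at $\zeta=1$ is a polynomial of degree at most $b$ in $(\alpha,\beta)$, with coefficients depending only on $p$ and $q$. So throughout the cell it is a single polynomial of degree at most $b$ in $N$, and its weighted sum is preserved. Summed over cells, the step costs at most $2Cn2^{-b}$ in $\Delta$.

**Round the weights.** Let $S$ be a power of two that bounds the possible number of surviving matrices. Round each weight down to a multiple of $2^{-b}/S$. This costs at most $C2^{-b}$. Adding the three errors proves the lemma. ∎

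Now suppose that $M(w)$ has at most $s$ nonzero entries for every nonempty word $w$. Put $\mathcal A_0=\mathcal M$, and let $\mathcal A_{j+1}$ be the compression of $\mathcal A_j\mathcal A_j$. Every matrix that occurs has support inside that of some such $M(w)$, so Lemma 8 always applies. By (5),
$$\Delta(\mathcal A_\ell,\mathcal M^{2^\ell})\le(n+1)^\ell\cdot4Cn^32^{-b}.$$
Choose $b=O(\ell\log(n+1)+\log(Cn/\delta))$ to make this at most $\delta$. We have shown:

> $(*)$ For fixed $s$, a list within $\Delta$-distance $\delta$ of $\mathcal M^{2^\ell}$ can be computed in time $\mathrm{poly}(L,\ell,1/\rho,\log(C/\delta))$.

### 4.3 The distance at bounded width

Suppose the width is at most $k$. Let $U_w$ be the support of $(\pi_1+\pi_2)M(w)$. The set $U_{wa}$ is determined by $U=U_w$ and $a$; call it $U\cdot a$. At most $n^k$ nonempty sets occur, and a graph search finds them.

Build a chain with states $(U,q)$, where $q\in U$. It emits $(U,a)$ and moves to $(U\cdot a,q')$ with probability $M(a)_{qq'}$. Start it with $U$ equal to the support of $\pi_1+\pi_2$. Its output prefixes are injective recodings of the original ones, so $d$ and all $d_t$ are unchanged. The matrix of every nonempty word is supported in one block of size at most $k\times k$. We may therefore work with this chain and take $s=k^2$.

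Let $\eta\in(\varepsilon/8,\varepsilon/4]$ be a power of two, and put
$$\varphi(p,q)=\tfrac12\sqrt{(p-q)^2+\eta^2(p+q)^2}.$$
We check that $\varphi$ is $(\eta/4,2)$-regular. It is a norm bounded by the $\ell_1$ norm, which gives condition 1.

For condition 2, let $p+q>0$, $p'=p(1+\alpha)$ and $q'=q(1+\beta)$. The radicand at $(p',q')$ factors as $F_+F_-$, where $F_\pm=p'-q'\pm i\eta(p'+q')$. At $\alpha=\beta=0$ we have $|F_\pm|\ge\eta(p+q)$. On the polydisc, each factor moves from this value by at most $\eta(p+q)/2$. So neither factor vanishes, and the square root extends holomorphically. Also $|F_\pm|\le\frac52(p+q)$, which gives the required bound.

For $c=(\pi_1,\mathbf 1,\pi_2,\mathbf 1)$ we have $\|c\|=4n$ and
$$d_{t_0}\le\varphi_c(\mathcal M^{t_0})\le d_{t_0}+\eta .$$
Apply $(*)$ with $\delta=\varepsilon/(16n)$, and evaluate $\varphi_c(\mathcal A_\ell)$ numerically within $\varepsilon/4$. The errors from the horizon, smoothing, compression and evaluation are each at most $\varepsilon/4$. This proves (b).

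### 4.4 The entropy rate

Take $s=n^2$ and let $\pi$ be the stationary initial distribution. Put $\varphi^0(p,q)=-p\ln\frac p{p+q}$ and $c_a=(\pi,\,M(a)\mathbf 1,\,\pi,\,\mathbf 1-M(a)\mathbf 1)$. Then $h_t=\sum_a\varphi^0_{c_a}(\mathcal M^t)$.

With $\eta=\varepsilon/(4|\Sigma|)$, define
$$\varphi(p,q)=-p\ln\Bigl(\eta+\frac p{p+q}\Bigr),\qquad\varphi(0,0)=0 .$$
We have $0\le\varphi^0-\varphi\le\eta(p+q)$. So replacing $\varphi^0$ by $\varphi$ changes $h_t$ by at most $\varepsilon/4$.

Both partial derivatives of $\varphi$ have absolute value at most $\ln(1/\eta)+1$. The argument of the logarithm is a ratio of two linear forms with positive coefficients. Under the perturbation in condition 2 with $\rho=\frac12$, each form is multiplied by a complex number within $\frac12$ of $1$. So the logarithm extends holomorphically and changes by at most $2\ln2$. Hence $\varphi$ is $(\frac12,\,2\ln(1/\eta)+3)$-regular.

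Here $\rho$ does not depend on $\varepsilon$. Apply $(*)$ with $\delta=\varepsilon/(8n|\Sigma|)$, and evaluate $\sum_a\varphi_{c_a}(\mathcal A_\ell)$ within $\varepsilon/4$. Since $\|c_a\|=2n$, the total error is at most $\varepsilon$. The time is $\mathrm{poly}(L,\log(1/\varepsilon))$. This proves (c). ∎

## 5. Proof of Theorem 4

An *integer weighted automaton* of dimension $r$ over an alphabet $\Gamma$ is a function $f(w)=xA(w)y$, given by integer vectors $x,y$ and integer $r\times r$ matrices $A(a)$. In this section $|w|$ is the length of $w$. We first simulate signed weights by probabilities, in the spirit of Turakainen [17].

**Lemma 9.** *Let $R\ge1$ be an integer that bounds $|x|$, all $|y_i|$, and all absolute row sums of the $A(a)$. One can construct in polynomial time a terminating chain with $2r+2$ states and*
$$d=\frac1{4R^2}\sum_{w\in\Gamma^*}\lambda^{|w|}\,|f(w)|,\qquad\lambda=\frac1{2|\Gamma|R}.$$

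*Proof.* The states are the pairs $(i,\pm1)$, a neutral state and the sink. Every non-sink state emits each $a\in\Gamma$ with probability $1/(2|\Gamma|)$. With the remaining probability $\frac12$ it emits a sign $\pm1$ and enters the sink.

On emitting $a$, the state $(i,\sigma)$ moves to $(j,\sigma\operatorname{sgn}A(a)_{ij})$ with conditional probability $|A(a)_{ij}|/R$, and otherwise to the neutral state. The neutral state stays neutral. The sign emitted from $(i,\sigma)$ has mean $\sigma y_i/R$. The sign emitted from the neutral state is fair.

Let $\pi_1$ put mass $|x_i|/R$ on $(i,\operatorname{sgn}x_i)$ and the rest on the neutral state. Let $\pi_2$ be concentrated on the neutral state. Under both, the word before the sign equals $w$ with probability $\frac12(2|\Gamma|)^{-|w|}$. Given $w$, the sign has mean $f(w)/R^{|w|+2}$ under $\pi_1$ and mean $0$ under $\pi_2$. The distance between two random signs is half the absolute difference of their means, which gives the formula. ∎

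### 5.1 The threshold problem

In Kiefer's reduction [2], a witness increases the distance. We need a witness to decrease it, although the distance is a convex function of the word probabilities. We achieve this by building a parabola from absolute values and leaving out one corner.

For integers $N\ge1$ and $0\le g\le N$,
$$\sum_{j=0}^{N-1}|g-j-2|=G(g,N)-2\cdot1_{g=0},\tag{6}$$
where
$$G(g,N)=\tfrac12(g-1)(g-2)+\tfrac12(N+1-g)(N+2-g).$$
For $g\ge1$, the two terms of $G$ are the sums over $j+2\le g$ and over $j+2>g$. For $g=0$, the left side of (6) is $\frac12(N+1)(N+2)-1$, while $G(0,N)=\frac12(N+1)(N+2)+1$.

Post's correspondence problem [18] is $\Sigma_1$-complete. It asks whether two morphisms $u,v:\Sigma^*\to\{1,2\}^*$ agree on some nonempty word. Let $U(w)$ and $U'(w)$ be the values of $u(w)$ and $v(w)$ as base-3 numerals, and put
$$g(w)=(U(w)-U'(w))^2+1_{w\text{ is empty}} .$$
Then $g(w)=0$ exactly for the solutions. Let $m\ge1$ bound the lengths of the images of letters, and put $B=9^m$. Then $0\le g(w)\le B^{|w|}$.

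Take $\Gamma=\Sigma\times\{0,\dots,B-1\}$. A word over $\Gamma$ is a pair $(w,j)$, where $0\le j<B^{|w|}$ is written in base $B$. Define
$$f(w,j)=g(w)-j-2 .$$
Consider the eight quantities
$$1,\quad U,\quad U',\quad U^2,\quad UU',\quad U'^2,\quad 1_{w\text{ is empty}},\quad j .$$
Appending a letter transforms them by an integer linear map, and $f$ is an integer combination of them. So $f$ is an automaton of dimension 8. Lemma 9 and (6) give an 18-state chain with
$$4R^2d=\sum_{w\in\Sigma^*}\lambda^{|w|}G(g(w),B^{|w|})\;-\;2\sum_{w:\,g(w)=0}\lambda^{|w|}.\tag{7}$$

Weighted automata are effectively closed under sums and pointwise products. Hence $G(g(w),B^{|w|})=x'A'(w)y'$ for a computable rational automaton that does not depend on $R$. Choose $R$ so large that $\lambda\,|\sum_aA'(a)|<1$. The first sum in (7) is then the computable rational number
$$x'\Bigl(I-\lambda\sum_aA'(a)\Bigr)^{-1}y' .$$
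Let $\tau$ be this number divided by $4R^2$. By (7), $d=\tau$ if the instance has no solution, and $d<\tau$ otherwise. Also $\tau\in[0,1]$, since $d\le\frac12$ and the last sum in (7) is at most $1$.

So "$d\ge\tau$" is $\Pi_1$-hard. It lies in $\Pi_1$ because $d$ can be approximated to any precision. This proves (a).

### 5.2 High precision with six states

We count the perfect matchings of a graph on the vertices $0,\dots,2m-1$, which is #P-hard [20]. Let $\Gamma$ be its edge set, and put $K=m+1$ and $Z=K^{2m+1}$. Give the edge $ij$ the weight $Z+K^i+K^j$. Let $f(w)$ be the total weight of $w$ minus $mZ+\sum_iK^i$. This is an automaton of dimension 2, and so are $f+1$ and $f-1$.

By the choice of $Z$, the equation $f(w)=0$ forces $|w|=m$. Comparing base-$K$ digits then shows that $f(w)=0$ exactly when $w$ lists a perfect matching.

For integers, $|f+1|+|f-1|-2|f|=2\cdot1_{f=0}$. Apply Lemma 9 to $f+1$, $f-1$ and $f$ with a common $R$ of polynomial bit length. The three distances satisfy
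$$d^++d^--2d^0=\frac{\lambda^m\,m!}{2R^2}\cdot\#\{\text{perfect matchings}\}.$$
Polynomially many bits of each distance determine the count. This proves (b).

### 5.3 A transcendental distance

Take the two-state chain
$$M(0)=\begin{pmatrix}1/2&1/4\\0&1/4\end{pmatrix},\qquad M(1)=\begin{pmatrix}1/4&0\\1/4&1/2\end{pmatrix},$$
which is the case $\theta=2$ of the Bernoulli-convolution gadget in [1]. The densities $p_0(x)=2(1-x)$ and $p_1(x)=2x$ on $[0,1]$ satisfy
$$\tfrac12\,p_i\Bigl(\frac{a+x}2\Bigr)=\sum_jM(a)_{ij}\,p_j(x).$$
By induction on prefixes, the output from state $i$, read as a binary expansion, has density $p_i$.

Run two independent copies in parallel. This is a chain with four states and four letters. From the state $(1,1)$ its output has density $4xy$ on the unit square. From the uniform initial distribution it has density $1$. The product of two independent uniform variables has density $-\ln t$, so
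$$d=\iint\max(0,1-4xy)\,dx\,dy=\int_0^{1/4}(1-4t)(-\ln t)\,dt=\frac3{16}+\frac{\ln2}4 .$$
This number is transcendental by Lindemann's theorem, which proves (c). ∎

## 6. What remains open

We have not determined the exact complexity of approximation at unbounded width. It is NP-hard for constant error, #P-hard for error given in binary, and in PSPACE in both cases.
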